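# Maximum internal spanning trees of subcubic graphs via maximal matchings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fernau, Gaspers and Raible showed that Max Internal Spanning Tree on graphs of maximum degree three can be solved in polynomial space and time $O^*(1.8669^n)$, and that a spanning tree with at least $k$ internal vertices can be found in time $O^*(2.1364^k)$. We give a one-page, self-contained proof of both results, with the smaller bases $1.7321$ and $2.0801$. The algorithm lists maximal matchings and, for each one, greedily deletes edges until a tree remains.

## 1. Introduction

Throughout, $G$ is a connected simple graph with $n\ge2$ vertices, $m$ edges and maximum degree at most three. (A disconnected graph has no spanning tree.) A vertex of a tree is *internal* if its degree is at least two. A spanning tree of $G$ is *optimal* if it has as many internal vertices as possible. The notation $O^*$ hides factors polynomial in $n$.

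**Theorem 1.** *The following can be done deterministically in polynomial space.*

*(a) Find an optimal spanning tree of $G$ in time $O^*(3^{m/3})$, and hence in time $O^*(3^{n/2})\subseteq O^*(1.7321^n)$.*

*(b) Given $k$, find a spanning tree of $G$ with at least $k$ internal vertices, or report that there is none, in time $O^*(3^{2k/3})\subseteq O^*(2.0801^k)$.*

### Previous results

Fernau, Gaspers and Raible [6] proved (a) with the bound $O^*(1.8669^n)$ and (b) with the bound $O^*(2.1364^k)$. The journal version, by Binkele-Raible, Fernau, Gaspers and Liedloff [1], improves the first base to $1.8612$ by the same method. These are the best deterministic polynomial-space bounds we know in the literature.

The proof in [6] uses nine reduction rules, five branching cases with further subcases, and a call to the Hamiltonian cycle algorithm of Iwama and Nakashima. The two bounds need separate Measure & Conquer analyses, with seven numerically chosen weights in total.

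For general graphs there are deterministic polynomial-space algorithms with running times $O^*(2^n)$, by Nederlof [12], and $O^*(4^k)$, by Li, Wang, Chen and Cao [10]. Björklund, Kamat, Kowalik and Zehavi [2] use algebraic sieving to obtain randomized time $O^*(\min(1.946^n,3.455^k))$, with improvements for bounded degree.

Our aim is simplicity, and we claim no overall speed record. With randomization and exponential space, Cut & Count [4] and the pathwidth bound of Fomin and Høie [7] give faster algorithms for subcubic graphs. Randomized subexponential algorithms have also recently been announced for related problems [9].

### What is new

The main point is Lemma 2: a greedy procedure turns some *maximal matching* on the degree-three vertices into an optimal tree. The search therefore need not keep track of trees, connectivity or leaves, and the textbook enumeration of maximal independent sets suffices. Since its cost is measured in edges, the same estimate gives both (a) and (b). The proof has no reduction rules, weights or Hamiltonicity subroutine, and it relies on no result of the papers above.

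Three ingredients have precedents.

- For cubic graphs, Chu and Fujita [3, Observation 3.1 and Proposition 3.4] relate the minimum number of leaves to the largest matching whose deletion preserves connectivity. They use this relation for extremal bounds. The count in Lemma 2 is a subcubic version of it, proved without an exchange argument.
- Lemma 3 is the Moon–Moser bound [11] for line graphs. We include its standard proof (see [8, Chapter 1]).
- Starting from a spanning tree whose leaves are essentially independent, as we do in (b), is a familiar device for this problem [13, 14].

Section 2 is the entire proof. Section 3 is an optional refinement that lowers the bases to $1.6266$ and $1.9130$.

## 2. Proof of Theorem 1

For a graph $H$, let $b(H)$ be its number of vertices of degree three. If a spanning tree $T$ of $G$ has $\ell$ leaves, then
$$b(T)-\ell=\sum_v\bigl(\deg_T(v)-2\bigr)=-2 .$$
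So $T$ is optimal exactly when it minimizes $b(T)$.

Let $G_3$ be the subgraph of $G$ induced by the vertices of degree three. For a matching $M$ of $G_3$, consider the following procedure, in which ties are broken arbitrarily.

> **Prune$(M)$.** Start with $H=G$.
>
> 1. While some edge of $M$ lies on a cycle of $H$, delete that edge from $H$.
> 2. While $H$ has a cycle, choose a cycle and delete one of its edges, taking an edge with an end of degree three in $H$ if the cycle has one.
>
> Return $H$.

Only edges on cycles are deleted, so $H$ stays connected. The procedure thus returns a spanning tree in polynomial time, after exactly $r=m-n+1$ deletions.

> **Algorithm.** Run Prune$(M)$ for every inclusion-maximal matching $M$ of $G_3$, and keep a tree with the most internal vertices.

### Correctness

**Lemma 2.** *For some maximal matching $M$ of $G_3$, Prune$(M)$ returns an optimal tree.*

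*Proof.* Let $T$ be an optimal tree. Delete from $G$ the $r$ edges outside $T$, one at a time. Each deletion lowers $b$ by the number of ends of the edge that have degree three at that moment. Let $N$ be the set of edges whose deletion lowers $b$ by two. A vertex can drop from degree three only once, so $N$ is a matching of $G_3$. Every other deletion lowers $b$ by at most one, so
$$b(T)\ \ge\ b(G)-r-|N|. \tag{1}$$

Extend $N$ to a maximal matching $M$ of $G_3$ and run Prune$(M)$. Let $D\subseteq M$ be the set of edges deleted in step 1, and let $T'$ be the tree returned. Let $c$ be the number of components of the graph $G-M$ obtained by deleting the edges of $M$. The graph $G-N$ contains $T$ and is therefore connected, so $|M\setminus N|\ge c-1$. In the connected graph $G-D$ every edge of $M\setminus D$ is a bridge, so $|M\setminus D|=c-1$. Hence
$$|D|\ \ge\ |N|. \tag{2}$$

Each deletion in step 1 lowers $b$ by two, because $M$ is a matching of $G_3$. If step 2 ever chooses a cycle with no vertex of degree three, then the connected graph $H$ equals that cycle, so $b(T')=0$ and $T'$ is optimal. Otherwise each of the $r-|D|$ deletions in step 2 lowers $b$ by at least one. Then (2) and (1) give
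$$b(T')\ \le\ b(G)-r-|D|\ \le\ b(G)-r-|N|\ \le\ b(T),$$
and again $T'$ is optimal. ∎

### Running time

**Lemma 3.** *The maximal matchings of a set $F\subseteq E(G)$ of $q$ edges can be listed, possibly with repetitions, in time $O^*(3^{q/3})$ and polynomial space.*

*Proof.* If $F$ is empty, list the empty matching. Otherwise, for $e\in F$, let $F_e$ be the set of edges of $F$ that share an end with $e$, including $e$ itself. Choose $e$ so that $d=|F_e|$ is minimum.

Every maximal matching of $F$ contains some $f\in F_e$, since otherwise $e$ could be added. The maximal matchings containing $f$ are exactly the sets $\{f\}\cup M'$, where $M'$ is a maximal matching of $F\setminus F_f$. So we recurse on $F\setminus F_f$ for each of the $d$ edges $f\in F_e$.

By the choice of $e$, each of these sets has at most $q-d$ edges. By induction on $q$, the recursion tree has at most
$$d\cdot 3^{(q-d)/3}\ \le\ 3^{q/3}$$
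leaves, because $d^3\le 3^d$ for every positive integer $d$ (only $d\le5$ occurs here). Its depth is at most $q$, so a depth-first traversal gives the stated time and space. ∎

**Proof of Theorem 1(a).** The algorithm is correct by Lemma 2. It processes the matchings one at a time as they are listed. By Lemma 3 with $F=E(G_3)$, it takes time $O^*(3^{m/3})$ and polynomial space. Finally, $m\le 3n/2$. ∎

**Proof of Theorem 1(b).** Compute a depth-first search tree of $G$. If it has at least $k$ internal vertices, return it. Suppose it has at most $k-1$.

Every edge of $G$ joins an ancestor and a descendant in this tree. Charge the edge to the ancestor. The root is charged at most three times. Any other charged vertex has a parent and a child, so it is internal. It is charged at most twice, because the edge to its parent is charged to the parent. Therefore
$$m\ \le\ 3+2(k-1)\ =\ 2k+1. \tag{3}$$
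Part (a) now finds an optimal tree in time $O^*(3^{m/3})\subseteq O^*(3^{2k/3})$. Return it if it has at least $k$ internal vertices, and otherwise report that no such tree exists. ∎

## 3. An optional refinement

This section is not needed for Theorem 1. It uses Edmonds' matroid intersection algorithm [5]: given two matroids on the same ground set, each with a polynomial-time independence test, a largest common independent set can be found in deterministic polynomial time.

**Theorem 4.** *Theorem 1 also holds with time $O^*(7^{m/6})\subseteq O^*(1.6266^n)$ in (a) and time $O^*(7^{k/3})\subseteq O^*(1.9130^k)$ in (b).*

*Proof.* Call a matching $M$ of $G_3$ *removable* if $G-M$ is connected. If $M$ is a largest removable matching, then Prune$(M)$ is optimal. Indeed, step 1 deletes all of $M$, and the matching $N$ in (1) is removable. So (2) holds, and the last paragraph of the proof of Lemma 2 applies unchanged. It remains to find a largest removable matching.

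Let $S$ be an inclusion-minimal set of edges of $G_3$ covering all non-isolated vertices of $G_3$. By minimality, each edge of $S$ has an end that lies on no other edge of $S$. Thus $S$ is a union of vertex-disjoint stars. The graph $R=G_3-S$ has maximum degree at most two.

List all matchings $A$ of $R$ by backtracking, which takes polynomial space and polynomial time per matching. Skip those that are not removable. For each remaining $A$, let $S_A$ be the set of edges of $S$ that share no end with an edge of $A$. For $B\subseteq S_A$, the set $A\cup B$ is a removable matching exactly when

- $B$ contains at most one edge of each star, and
- $(G-A)-B$ is connected.

The first condition defines a partition matroid on $S_A$. The second defines the restriction to $S_A$ of the cographic matroid of $G-A$. So a largest such $B$ can be found in polynomial time. Every removable matching $M$ has this form, with $A=M\setminus S$ and $B=M\cap S$. Hence the largest set $A\cup B$ found is a largest removable matching.

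To count the matchings of $R$, let $p_j$ and $c_j$ be the numbers of matchings of the path and the cycle on $j$ vertices. Conditioning on one edge gives
$$p_0=p_1=1,\qquad p_j=p_{j-1}+p_{j-2}\quad(j\ge2),\qquad c_j=p_j+p_{j-2}\quad(j\ge3).$$
Thus $c_3=4$, $c_4=7$, and $c_j=c_{j-1}+c_{j-2}$ for $j\ge5$. Put $\gamma=7^{1/4}$. Since $\gamma^2\ge\gamma+1$ and $\gamma^3\ge4$, induction gives $p_j\le\gamma^j$ and $c_j\le\gamma^j$.

The components of $R$ are paths and cycles, with $b(G)\le 2m/3$ vertices in total. So $R$ has at most $\gamma^{2m/3}=7^{m/6}$ matchings. The bounds in terms of $n$ and $k$ follow as before from $m\le3n/2$ and (3). ∎
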